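\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\RLP}{R_{\mathrm{LP}}}
\newcommand{\dcrit}{\delta_{\mathrm{crit}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\br}{{\boldsymbol\rho}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bN}{\mathbf N}

\begin{document}
\title[Linear programming for ordered codes and arrays]
{On the linear programming bound for ordered codes, orthogonal arrays, and nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

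\begin{abstract}
We study Delsarte's bound for codes and orthogonal arrays in the ordered
Hamming space of depth $r$ over $q$ symbols. For every $r\ge2$ and every
nontrivial distance we improve the asymptotic bounds of Barg and Purkayastha.
For large $r$ we find the optimum of the linear program: the best rate bound it
gives at relative distance $\delta$ is $1-\delta-\theta_q/r+O(r^{-2}\log r)$,
where $\theta_q=2\sum_{j\ge1}1/(q^j+1)$. Consequently every $(t,s)$-sequence in
base $q$ has $t\ge(\theta_q-o(1))s$. The previous constant was $1/(q-1)$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
\subsection{The ordered Hamming space}

Let $q\ge2$ and $G=\Z_q^r$. The weight $w(x)$ of a block $x\in G$ is the position
of its last nonzero entry, with $w(0)=0$. For $\bx=(x_1,\dots,x_n)\in G^n$ put
$w(\bx)=\sum_iw(x_i)$. With the distance $w(\bx-\by)$, the set $G^n$ is the
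\emph{ordered Hamming space} of Niederreiter \cite{nie} and of Rosenbloom and
Tsfasman \cite{rt}. We call $r$ its \emph{depth}. Depth one gives the Hamming
space.

A \emph{code} of distance $d$ is a subset of $G^n$ whose points are at least $d$
apart. A multiset of points of $G^n$ is an \emph{ordered orthogonal array} (OOA)
of strength $k$ if, whenever $k_1+\dots+k_n=k$ and $0\le k_i\le r$, keeping the
first $k_i$ entries of the $i$th block produces all $q^k$ patterns equally often.
For a code or array of size $M$, the rate is $R=(\log_qM)/nr$. The relative
distance or strength is $\delta=d/nr$ or $k/nr$.

The arrays come from numerical integration. A \emph{$(t,m,s)$-net} in base $q$
consists of $q^m$ points of $[0,1)^s$, exactly $q^t$ of which lie in each box
$\prod_i[a_iq^{-k_i},(a_i+1)q^{-k_i})\subset[0,1)^s$ of volume $q^{t-m}$, where
$a_i,k_i$ are nonnegative integers. The first $r$ digits of its points form an
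OOA with $n=s$ and strength $\min(m-t,rs)$; see Lawrence \cite{law} and Mullen and
Schmid \cite{ms}. A \emph{$(t,s)$-sequence} is an infinite sequence that splits,
for every $m>t$, into consecutive $(t,m,s)$-nets. Let $t_q(s)$ be the least $t$
for which one exists. Niederreiter and Xing \cite{nx} proved that $t_q(s)=O(s)$.
The best lower bound known to us is $t_q(s)\ge s/(q-1)-O(\log s)$. It was obtained
by Sch\"urer \cite{sch} from the dual Plotkin bound of Martin and Visentin
\cite{mv}.

Martin and Stinson \cite{mst} brought Delsarte's linear programming (LP) method
\cite{del} to the ordered space. Barg and Purkayastha \cite{bp} used it to prove
an analog of the first McEliece--Rodemich--Rumsey--Welch (MRRW) bound, with a
refinement for $r=2$. They also proved a Bassalygo--Elias bound. We know of no
later improvement of these asymptotic results for $r\ge2$.

For $r=1$ there has been much recent progress. The MRRW bounds were improved by
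OpenAI \cite[Ch.~2]{oai} using moving subspaces, and by Alrabiah and Guruswami
\cite{ag} using classical--quantum channels. See \cite{barg,gjl} for the relation
between the two methods and \cite{abcr,zc} for nonbinary alphabets. The exponent
of the LP bound for sphere packings was found in \cite[Ch.~1]{oai}, and Salmon
\cite{sal1,sal2} then found it for binary codes.

This paper treats the ordered space. Our main result identifies
\begin{equation}\label{eq:theta}
 R=1-\delta-\frac{\theta_q}{r},\qquad
 \theta_q=2\sum_{j=1}^\infty\frac1{q^j+1},
\end{equation}
as the limit of the LP method. No solution of the program gives a bound below this
line, and the line is attained up to lower-order terms when either $r$ or $q$ is
large. This raises the constant in the lower bound on $t_q(s)$ to $\theta_q$. The
statements are collected in Section~\ref{sec:results}. In Section~\ref{sec:channel}
we carry the channel method over to the ordered space and improve the bounds of
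\cite{bp} at every depth $r\ge2$. Section~\ref{sec:lower} proves that
\eqref{eq:theta} cannot be crossed, and Sections~\ref{sec:depth} and
\ref{sec:alphabet} construct solutions that approach it. We do not determine the
exact LP exponent when both $q$ and $r\ge2$ are fixed.

\subsection{Notation}

Let $G_i=\{x\in G:w(x)\le i\}$, a subgroup of order $q^i$. We write the character
group of $G$ additively. For a character $\xi$, let $\nu(\xi)$ be the largest
$i\le r$ such that $\xi$ is trivial on $G_i$. The Fourier transform on $G$ or
$G^n$ is $\hat f(\xi)=\sum_xf(x)\xi(x)$. Thus the transform of the indicator
$1_{G_i}$ equals $q^i$ if $i\le\nu(\xi)$, and $0$ otherwise. The mean weight of a
block is $r\dcrit$, where
\[
 \dcrit=1-\frac1r\sum_{i=1}^rq^{-i}.
\]
Entropies are taken to base $q$. We write $H$ for the Shannon entropy, $S$ for the
von Neumann entropy, and $h_q(y)=-y\log_q\frac y{q-1}-(1-y)\log_q(1-y)$.

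\section{Bounds on Ordered Codes and Arrays}\label{sec:results}

\subsection{The linear program}

Call $f:G^n\to\mathbb R$ a \emph{certificate} for distance $d$ if
\[
 \hat f\ge0,\qquad\hat f(0)>0,\qquad f(\bx)\le0\ \text{ whenever }w(\bx)\ge d.
\]
Let $\LP(n,d)$ be the minimum of $q^{nr}f(0)/\hat f(0)$ over all certificates.
Averaging the kernel $f(\bx-\by)$ over the isometry group shows that this is the
program of \cite[Theorem 5.1]{bp}, where it is written in terms of Krawtchouk
polynomials. (Theorem numbers in \cite{bp} refer to the arXiv version.)

\begin{theorem}[\cite{del,mst}]\label{thm:del}
A code of distance $d$ has at most $\LP(n,d)$ points. An OOA of strength at least
$d-1$ has at least $q^{nr}/\LP(n,d)$ points.
\end{theorem}

Put
\[
 \RLP(\delta)=\limsup_{n\to\infty}\frac1{nr}\log_q\LP(n,\lceil\delta nr\rceil).
\]
Asymptotically, codes of relative distance $\delta$ have $R\le\RLP(\delta)$, and
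arrays of relative strength $\delta$ have $R\ge1-\RLP(\delta)$.

\subsection{Known asymptotic bounds}

Let $0<\delta<\dcrit$. The Plotkin bound \cite{rt} and the Bassalygo--Elias bound
\cite[Theorem 2.7]{bp} for codes are
\begin{align}
 R&\le1-\delta/\dcrit,\label{eq:plotkin}\\
 R&\le1-H_{q,r}(\omega),\qquad
 \omega=\dcrit\big(1-\sqrt{1-\delta/\dcrit}\big).\label{eq:be}
\end{align}
Here $rH_{q,r}(\omega)$ is the largest entropy of a distribution on $G$ with mean
weight $r\omega$.

Expand $r-w=\sum_\xi\ell(\xi)\xi$, and for a distribution $p$ on the characters put
$\Lambda(p)=\sum_{\xi\ne\xi'}\ell(\xi-\xi')\sqrt{p_\xi p_{\xi'}}$. The main bound
of Barg and Purkayastha \cite[Theorem 5.6]{bp} is
\begin{equation}\label{eq:bp}
 R\le\frac1r\Big(h_q(\tau)+\tau\log_q\frac{q^r-1}{q-1}\Big)
 \quad\text{at}\quad\delta=\dcrit-\frac1r\max_p\Lambda(p),
\end{equation}
where $p_\xi$ depends only on $\nu(\xi)$ and $p_0=1-\tau$.\footnote{In
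\cite{bp}, $\Lambda$ is written out in terms of the masses $\tau_i$ of the classes
$\nu=r-i$. In the arXiv version the term linear in the $\tau_i$ is misprinted: for
$r=1$, $q>2$ it does not reproduce the MRRW bound. We use the correct value.}
For $r=2$, let $\gamma(y)=\frac1q\big(\sqrt{(q-1)(1-y)}-\sqrt y\big)^2$. Then
\cite[Theorem 6.1]{bp} states that
\begin{equation}\label{eq:bp2}
 R\le\frac12\Big(\tau_2+h_q(\tau_1)+(1-\tau_1)h_q\Big(\frac{\tau_2}{1-\tau_1}\Big)\Big)
\end{equation}
whenever $0\le\tau_1\le\frac{q-1}{q^2}$, $0\le\tau_2\le\frac{q-1}q$ and
$\gamma(\tau_2)+(2-\gamma(\tau_2))(1-\tau_2)\gamma(\tau_1)\le2\delta$.

\subsection{New bounds}

The first result holds in the whole range of distances. The bound behind it is
Theorem~\ref{thm:channel} below.

\begin{theorem}\label{thm:strict}
Let $q\ge2$, $r\ge2$ and $0<\delta<\dcrit$. Then $\RLP(\delta)$ is strictly smaller
than each of the bounds \eqref{eq:plotkin}--\eqref{eq:bp} and, when $r=2$, than
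\eqref{eq:bp2}.
\end{theorem}

The second result locates the optimum of the program.

\begin{theorem}\label{thm:main}
Let $q\ge2$, $r\ge1$, $0<\delta<1$ and $L=r\min(\delta,1-\delta)$.

{\rm(a)} For all $n\ge2$ and $d\ge1$,
\[
 \log_q\LP(n,d)\ge nr-d-\theta_qn-O(n^{1/3}\log n).
\]
In particular, $\RLP(\delta)\ge1-\delta-\theta_q/r$.

{\rm(b)} If $L\ge2$, then
\[
 \RLP(\delta)=1-\delta-\frac1r\Big(\theta_q+O\Big(\frac{\log L}{L}\Big)\Big).
\]

{\rm(c)} If $L\ge1$, then
\[
 \RLP(\delta)=1-\delta-\frac{\theta_q}r\Big(1+O\Big(\frac1{\log q}\Big)\Big).
\]
The implied constants depend only on $q$ in {\rm(a)} and {\rm(b)}, and are absolute
in {\rm(c)}.
\end{theorem}

For comparison, shortening every block to depth about $r\delta$ and applying
\eqref{eq:plotkin} gives an upper bound of the form (b) with $1/(q-1)$ in place of
$\theta_q$.

\subsection{Asymptotic bounds for nets and sequences}

\begin{corollary}\label{cor:nets}
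For every $q\ge2$ and $\eps>0$ there are $L$ and $s_0$ such that every
$(t,m,s)$-net in base $q$ with $s\ge s_0$ and $m-t\ge Ls$ has
$t\ge(\theta_q-\eps)s$. Hence
\[
 \liminf_{s\to\infty}t_q(s)/s\ge\theta_q .
\]
\end{corollary}

\begin{proof}
Let $L\ge2$ be an integer and $m'=t+Ls\le m$. The points of the net in the box
$[0,q^{m'-m})\times[0,1)^{s-1}$ form a $(t,m',s)$-net after rescaling. Their first
$r=2L$ digits form an OOA of strength $Ls$. Theorems~\ref{thm:del} and
\ref{thm:main}(b) with $\delta=1/2$ give
$m'\ge Ls+\theta_qs-O(s\log L/L)-o(s)$. Now take $L$ large.
\end{proof}

The nets need not be digital, and $q$ need not be a prime power. By
Theorem~\ref{thm:main}(a), no choice of depth or certificate in
Theorem~\ref{thm:del} can improve the constant $\theta_q$. The ratio of $\theta_q$
to Sch\"urer's constant tends to $2$ as $q\to\infty$. Rounded values for small $q$
are as follows.
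\[
\begin{array}{c|cccc}
 q&2&3&4&5\\\hline
 1/(q-1)&1&0.500&0.333&0.250\\
 \theta_q&1.529&0.808&0.559&0.430
\end{array}
\]

\section{A Linear Programming Bound for Every Depth}\label{sec:channel}

A \emph{channel} is a family $\rho=(\rho_x)_{x\in G}$ of density matrices on a
finite-dimensional Hilbert space. We restrict the space to the support of
$\sigma=q^{-r}\sum_x\rho_x$. The operators
$M_y=q^{-r}\sigma^{-1/2}\rho_y\sigma^{-1/2}$ sum to the identity, and they form the
\emph{pretty good measurement}. Put
\[
 \chi(\rho)=S(\sigma)-q^{-r}\sum_xS(\rho_x),\qquad
 \Delta(\rho)=q^{-r}\sum_{x,y}w(x-y)\tr(\rho_xM_y).
\]
Thus $\Delta$ is the mean weight of the measurement error $x-y$. A \emph{mixture}
of channels is their direct sum weighted by a probability vector, and it averages
both $\chi$ and $\Delta$. The \emph{perfect} channel, whose states are orthogonal
and pure, has $(\chi,\Delta)=(r,0)$. The \emph{trivial} channel, whose states are
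equal, has $(\chi,\Delta)=(0,r\dcrit)$.

\subsection{The bound}

For binary codes the next theorem is the criterion of Alrabiah and Guruswami
\cite{ag}, which Salmon \cite{sal1} showed to be an LP bound. The LP form is what
makes it apply to arrays. Our certificate is built from moving subspaces as in
\cite[Ch.~2]{oai}, with spectral projectors in place of representation theory.

\begin{theorem}\label{thm:channel}
If $\delta>0$ and $\Delta(\rho)\le r\delta$, then $\RLP(\delta)\le\chi(\rho)/r$.
\end{theorem}

\begin{proof}
Mixing in a little of the perfect channel, we may assume $\Delta<r\delta$.
Replacing $\rho_x$ by $q^{-r}\bigoplus_y\rho_{x+y}$, we may also assume that
$\rho_x=U_x\rho_0U_x^*$ for a unitary representation $U$ of $G$. Let
$\lambda=r-\Delta>0$, and fix $0<\eps<\lambda$ with $\Delta+5\eps\le r\delta$.

Let $b$ run over all cosets of $G_0,\dots,G_{r-1}$, so that
$r-w(x-y)=\sum_b1_b(x)1_b(y)$. Define
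\[
 h_b=\sum_{y\in b}M_y,\qquad H_x=\sum_{b\ni x}h_b,\qquad
 K_b=\sigma^{-1/4}h_b\sigma^{1/4},\qquad N=\sum_bK_bK_b^*.
\]
The number $\tr(\rho_xH_x)$ does not depend on $x$, so it equals its mean
$\lambda$. Since $q^{-r}\sum_{x\in b}\rho_x=\sigma^{1/2}h_b\sigma^{1/2}$, also
$\lambda=\sum_b\tr(\sigma^{1/2}h_b\sigma^{1/2}h_b)=\tr(\sigma N)$. Both $\sigma$
and $N$ commute with $U$. On the $n$th tensor power put $\bs=\sigma^{\otimes n}$,
$\br_\bx=\bigotimes_i\rho_{x_i}$, $\bH_\bx=\sum_iH_{x_i}^{(i)}$ and
$\bN=\sum_iN^{(i)}$, where the superscript indicates the factor acted on. Below
$n$ is large.

I. \emph{The ambient subspace.} Let $E$ be the spectral projector of $\bN$ for the
eigenvalues above $n(\lambda+\eps)$. By Hoeffding's inequality, $\tr(\bs E)$ is
exponentially small. Let $E_1,\dots,E_v$ be the eigenprojectors of $\bs$; their
number is polynomial in $n$. Put $E'=\sum_jE_jEE_j$. Then $\tr(\bs E')=\tr(\bs E)$,
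and $E\le vE'$ by the Cauchy--Schwarz inequality (this is the pinching inequality).

Let $\Pi$ be the product of two commuting spectral projectors: that of $E'$ for
$[0,1/(nv)]$, and that of $\bs$ for
$[q^{-n(S(\sigma)+\eps)},q^{-n(S(\sigma)-\eps)}]$. It commutes with $\bs$ and with
the action of $G^n$. Markov's inequality and the law of large numbers give
$\tr(\br_\bx\Pi)=\tr(\bs\Pi)\to1$. Since $\Pi E\Pi\le\Pi/n$, we have
\begin{equation}\label{eq:Pi}
 \Pi\bN\Pi\le n(\lambda+2\eps)\Pi,\qquad\rank\Pi\le q^{n(S(\sigma)+\eps)}.
\end{equation}

II. \emph{The moving subspaces.} Let $P_\bx\le\Pi$ be the spectral projector of
$\Pi\bH_\bx\Pi$ for the eigenvalues that are at least $n(\lambda-\eps)$. In the
state $\br_\bx$, the operator $\bH_\bx$ has mean $n\lambda$ and variance $O(n)$,
and its norm is $O(n)$. Also $\|(1-\Pi)\br_\bx^{1/2}\|_2\to0$ in the
Hilbert--Schmidt norm. Hence
$\|(\Pi\bH_\bx\Pi-n\lambda)\br_\bx^{1/2}\|_2=o(n)$, and $\tr(\br_\bx P_\bx)\to1$
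by Chebyshev's inequality. The eigenvalues of $\br_\bx$ above
$q^{-n(S(\rho_0)-\eps)}$ have sum $o(1)$. Therefore
\begin{equation}\label{eq:P}
 \rank P_\bx\ge\tfrac12q^{n(S(\rho_0)-\eps)}.
\end{equation}

III. \emph{The certificate.} Put $A_\bx=\bs^{-1/4}P_\bx\bs^{-1/4}\ge0$ and
\[
 B_\bx=\Pi\sum_{i,b}1_b(x_i)K_b^{(i)}A_\bx
 =\bs^{-1/4}(\Pi\bH_\bx\Pi)P_\bx\bs^{-1/4}.
\]
Then $B_\bx$ is Hermitian and $B_\bx\ge n(\lambda-\eps)A_\bx$. With
$Y_\bx^{ib}=(1_b(x_i)-K_b^{(i)})^*A_\bx$, define
\[
 J(\bx,\by)=\sum_{i,b}\tr\big((Y_\bx^{ib})^*Y_\by^{ib}\big)
 +\tr\big(A_\bx(n(\lambda+2\eps)-\bN)A_\by\big).
\]
This kernel is positive semidefinite by \eqref{eq:Pi}, because $A_\bx=\Pi A_\bx$.
On expanding, the terms with $\bN$ cancel, and
\begin{align*}
 J(\bx,\by)&=\big(nr-w(\bx-\by)+n(\lambda+2\eps)\big)\tr(A_\bx A_\by)
 -\tr(B_\bx A_\by)-\tr(A_\bx B_\by)\\
 &\le\big(n(\Delta+4\eps)-w(\bx-\by)\big)\tr(A_\bx A_\by).
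\end{align*}
The kernel $J(\bx,\by)+n\eps\tr(A_\bx A_\by)$ is real, positive semidefinite and
translation invariant. Write it as $f(\bx-\by)$. Then $f\le0$ at all weights
$\ge nr\delta$, and $f(0)\le nr\delta\tr A_0^2$. If $\bar A$ is the average of the
$A_\bx$, then
\[
 q^{-nr}\hat f(0)\ge n\eps\tr\bar A^2\ge n\eps(\tr A_0)^2/\rank\Pi .
\]
The nonzero eigenvalues of $A_0$ lie between $q^{n(S(\sigma)-\eps)/2}$ and
$q^{n(S(\sigma)+\eps)/2}$. So by \eqref{eq:Pi} and \eqref{eq:P},
\[
 \frac{q^{nr}f(0)}{\hat f(0)}\le\frac{r\delta}\eps\,q^{2n\eps}\,
 \frac{\rank\Pi}{\rank P_0}\le\frac{2r\delta}\eps\,q^{n(\chi+4\eps)}.
\]
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Comparison with the known bounds}

A distribution $p$ on the characters defines a \emph{pure-state channel}, in which
$\rho_x$ projects onto the vector $(\xi(x)\sqrt{p_\xi})_\xi$. Here
$\sigma=\mathrm{diag}(p)$, and the measurement error equals $x$ with probability
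\begin{equation}\label{eq:pure}
 q^{-r}\Big|\sum_\xi\sqrt{p_\xi}\,\xi(x)\Big|^2 .
\end{equation}
Thus $\chi=H(p)$ and $\Delta=r\dcrit-\Lambda(p)$. The uniform distribution gives
the perfect channel, and a point mass gives the trivial one. As in the binary case
\cite{ag}, a small amount of noise always helps.

\begin{lemma}\label{lem:noise}
Let $\rho$ be a mixture of pure-state channels with $\Delta(\rho)\le r\delta$,
where $0<\delta<\dcrit$. Then $\RLP(\delta)<\chi(\rho)/r$.
\end{lemma}

\begin{proof}
Since $\Delta<r\dcrit$, some component has $\max p<1$. Replace each $\rho_x$ by
$(1-\eps)\rho_x+\eps\sigma$. This preserves $\sigma$ and changes $\Delta$ by
$O(\eps)$. In a component with distribution $p$, the largest eigenvalue of the new
state lies in $[1-\eps,1-\eps(1-\max p)]$. Its entropy is therefore at least
$\eps(1-\max p)\log_q(1/\eps)$. So $\chi$ drops by at least a constant times
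$\eps\log(1/\eps)$. Mixing in the perfect channel with weight $O(\eps)$ restores
$\Delta\le r\delta$ and raises $\chi$ by only $O(\eps)$. Apply
Theorem~\ref{thm:channel} with $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
For \eqref{eq:plotkin}, apply Lemma~\ref{lem:noise} to a mixture of the perfect and
trivial channels. For \eqref{eq:bp}, apply it to the maximizing $p$, noting that
$p_0=1-\tau$ implies $H(p)\le h_q(\tau)+\tau\log_q\frac{q^r-1}{q-1}$.

Consider \eqref{eq:bp2}. On a single symbol, the pure-state channel with
distribution $(1-y,\frac y{q-1},\dots,\frac y{q-1})$ has $\chi=h_q(y)$ and error
probability $\gamma(y)$. Send the first symbol of the block through this channel
with $y=\tau_2$. Independently, send the second symbol through the perfect channel
with probability $\tau_2$, and otherwise through this channel with
$y=y_1=\tau_1/(1-\tau_2)$. The result is a mixture of two pure-state channels with
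\begin{align*}
 \chi&=h_q(\tau_2)+\tau_2+(1-\tau_2)h_q(y_1),\\
 \Delta&=\gamma(\tau_2)+(2-\gamma(\tau_2))(1-\tau_2)\gamma(y_1).
\end{align*}
By the chain rule for entropy, $\chi/2$ is the right side of \eqref{eq:bp2}. The
function $\gamma$ decreases on $[0,\frac{q-1}q]$ and
$\tau_1\le y_1\le\frac{q-1}q$, so $\Delta\le2\delta$. Lemma~\ref{lem:noise}
applies.

For \eqref{eq:be}, let $\pi$ be the distribution of largest entropy with mean
weight $r\omega$. It is proportional to $\zeta^{w(x)}$ for some $0<\zeta<1$. The
diagonal states $\rho_x=\mathrm{diag}(\pi(\cdot-x))$ have
$\chi=r-rH_{q,r}(\omega)>0$. Put $u_i=1-\pi(G_i)$, so that
$\sum_{i<r}u_i=r\omega$. Two applications of the Cauchy--Schwarz inequality give
\[
 r-\Delta=\sum_b\pi(b)^2>\sum_{i=0}^{r-1}\Big((1-u_i)^2+\frac{u_i^2}{q^{r-i}-1}\Big)
 \ge r-2r\omega+\frac{r\omega^2}{\dcrit}=r-r\delta .
\]
The first inequality is strict because $\pi$ is not constant on $G\setminus\{0\}$
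when $r\ge2$. So we can lower $\chi$ by mixing in the trivial channel, while
keeping $\Delta\le r\delta$.
\end{proof}

\section{A Lower Bound on the Optimum of the Program}\label{sec:lower}

Here we prove Theorem~\ref{thm:main}(a). A certificate has at least half of its
absolute mass at weights below $d$, and we limit this concentration by a maximum
principle. That strategy comes from \cite[Ch.~1]{oai} and \cite{sal1,sal2}. The
ordered scheme has generating functions in $r$ variables, and the following family
reduces them to one. For $0<|u|<q$ put
\[
 g_u(x)=u^{-w(x)}\quad(x\ne0),\qquad g_u(0)=\frac{q-1}{q-u},\qquad
 \Gamma(u)=\frac{1-1/u}{1-u/q}.
\]
We have
$g_u=\Gamma(u)1_{G_0}+(1-u^{-1})\sum_{i=1}^{r-1}u^{-i}1_{G_i}+u^{-r}$. Summing a
geometric progression gives
\[
 \hat g_u(\xi)=\Gamma(u)(q/u)^{\nu(\xi)}\quad(\xi\ne0),\qquad
 \hat g_u(0)=\frac{q-1}{q-u}\,(q/u)^r .
\]
In particular, $|\hat g_u(\xi)|\le|\Gamma(u)|$ for all $\xi$ when $|u|=q$,
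$u\ne q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(a)}]
Let $f$ be a certificate for distance $d$, and expand
\[
 F(u)=\sum_\bx f(\bx)\prod_{i=1}^ng_u(x_i)=\sum_{k\in\Z}F_ku^{-k}\qquad(0<|u|<q).
\]
The function $g_u(0)$ is a power series in $u$ with positive coefficients. Hence
$F_k$ is a nonnegative combination of values $f(\bx)$ with $w(\bx)\ge k$, and so
$F_k\le0$ for $k\ge d$. Also $\sum_kF_k=F(1)=\hat f(0)>0$. Thus
$\Sigma=\sum_k|F_k|$ satisfies
\begin{equation}\label{eq:mass}
 \hat f(0)\le\Sigma\le2\sum_{k<d}|F_k|.
\end{equation}
On $|u|=1$ we have $|F|\le\Sigma$. On $|u|=q$, Parseval's identity and
$\hat f\ge0$ give $|F(u)|\le f(0)|\Gamma(u)|^n$.

Put
\[
 W(u)=\exp\sum_{j\ge1}\frac{u^j-u^{-j}}{j(q^j+1)} .
\]
The function $(1-u/q)W(u)$ extends holomorphically and without zeros to
$1/q<|u|<q^2$, and $(1-u/q)^nF(u)$ is a Laurent polynomial. So $F/W^n$ is
holomorphic near the annulus $1\le|u|\le q$. We have $|W|=1$ on $|u|=1$. For
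$u=qe^{iy}\ne q$,
\[
 \ln|W(u)|=\sum_{j\ge1}\frac{1-q^{-j}}j\cos jy=\ln|\Gamma(u)| .
\]
In between, $|W(u)|\le W(|u|)$. For $0<\tau<1$, Hadamard's three-circle theorem
applied to $F/W^n$ now gives
\[
 \max_{|u|=q^\tau}|F(u)|\le\Sigma^{1-\tau}f(0)^\tau W(q^\tau)^n .
\]
By Cauchy's estimate, $|F_k|$ is at most $q^{\tau k}$ times this maximum. Summing
over $k<d$ and using \eqref{eq:mass}, we obtain
\[
 \Big(\frac{\hat f(0)}{f(0)}\Big)^\tau\le\Big(\frac\Sigma{f(0)}\Big)^\tau
 \le\frac{2q^{\tau d}}{q^\tau-1}\,W(q^\tau)^n .
\]
The function $\log_qW(q^\tau)$ is odd in $\tau$ and has derivative $\theta_q$ at
$0$, so it equals $\theta_q\tau+O(\tau^3)$. Taking $\tau=n^{-1/3}$ gives
$\log_q(\hat f(0)/f(0))\le d+\theta_qn+O(n^{1/3}\log n)$.
\end{proof}

\emph{Remark.} For a prime power $q$, the functions $g_u$ are discrete versions of
the powers of the absolute value on the local field $\mathbb F_q((T))$, and
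$\Gamma$ is the factor in their functional equation. The sum $\theta_q$ also
appears, as the contribution of a prime of norm $q$, in the unconditional
discriminant inequality of Tsfasman and Vl\u adu\c t \cite{tv}.

\section{The Case of Large $r$}\label{sec:depth}

We now construct certificates that match Section~\ref{sec:lower}. They are contour
integrals of product functions, and their signs are read off from a saddle point.
Integrals of this kind were used by Zimmert \cite{zim} for ideal classes and in
\cite[Ch.~1]{oai} for sphere packings. The additional difficulty here is that a
block can vanish or reach the top level $r$. We deal with it by spreading the
construction over many levels.

\subsection{Ridge functions}

Call $g$ a \emph{ridge function} if it is holomorphic near the strip
$0\le\re z\le1$, positive on $[0,1]$, and satisfies $|g(z)|\le g(\re z)$ in the
strip. Sums and products of ridge functions are ridge functions. So are positive
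combinations of real exponentials $q^{cz}$ that converge near the strip. Expanding
$\ln|g|$ to second order in the imaginary direction shows that $\ln g$ is convex on
$[0,1]$. We write $g^\sharp=(\log_qg)'$.

\begin{lemma}\label{lem:saddle}
Fix a finite set of ridge functions, a point $z_0\in(0,1)$, and $\eta,\eps>0$. For
a product $g$ of $n$ functions from the set, with repetitions allowed, put
$N=\lceil\eta n\rceil$ and
\[
 \tilde g(z)=\frac{g(z)}{(z(1-z))^N},\qquad g_*=\min_{0<z<1}\tilde g(z),\qquad
 I(g)=\frac1{2\pi i}\int_{\re z=1/2}(z_0-z)\tilde g(z)\,dz .
\]
For all large $n$ and all such $g$, the number $I(g)$ is real and $|I(g)|\le g_*$.
If $|\tilde g^\sharp(z_0)|\ge\eps n$, then $I(g)$ has the sign of
$\tilde g^\sharp(z_0)$, and $|I(g)|\ge g_*/n$.
\end{lemma}

\begin{proof}
All estimates are uniform in $g$. The integral is real by Schwarz reflection. On
$(0,1)$ we have $(\ln\tilde g)''\ge8N$ and $g^\sharp=O(n)$. So the minimum of
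$\tilde g$ is attained at a unique point $z_*$, which lies in a fixed compact
interval of $(0,1)$. Enlarge this interval to contain $z_0$. In a fixed complex
neighborhood of it, the first three derivatives of $\ln\tilde g$ are $O(n)$. In
particular, $V=(\ln\tilde g)''(z_*)$ has order exactly $n$.

Move the contour to $z=z_*+iy$. There $|z(1-z)|\ge z_*(1-z_*)(1+y^2)$, so the ridge
property gives $|\tilde g(z)|\le g_*(1+y^2)^{-N}$. The range $|y|>n^{-2/5}$
therefore contributes $O(g_*e^{-cn^{1/5}})$ for some $c>0$. On the remaining range,
$\tilde g(z)=g_*e^{-Vy^2/2}(1+O(n^{-1/5}))$. Hence
\[
 I(g)=\frac{g_*}{\sqrt{2\pi V}}\,\big(z_0-z_*+o(1)\big).
\]
If $|\tilde g^\sharp(z_0)|\ge\eps n$, then $z_0-z_*$ is bounded away from zero,
because $(\ln\tilde g)''=O(n)$. By convexity it has the sign of
$\tilde g^\sharp(z_0)$.
\end{proof}

\begin{theorem}\label{thm:ridge}
Let $\phi_z$ be a family of functions on $G$ such that all the values $\phi_z(x)$
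and $\hat\phi_z(\xi)$ are ridge functions of $z$. Suppose that, for some
$D<r\delta$, at the point $z=1$ we have
\begin{equation}\label{eq:slopes}
 \phi_z(x)^\sharp\le D-w(x)\quad\text{for all }x,\qquad
 \hat\phi_z(\xi)^\sharp\ge0\quad\text{for all }\xi.
\end{equation}
Then
\[
 r\RLP(\delta)\le r+\log_q\phi_0(0)-\log_q\min_{0\le z\le1}\hat\phi_z(0).
\]
\end{theorem}

\begin{proof}
Fix $\eps>0$ with $D+5\eps\le r\delta$, and put $\psi_z=q^{3\eps z}\phi_z$. Choose
$z_0<1$ so close to $1$ that $\psi_z(x)^\sharp\le D+3.5\eps-w(x)$ and
$\hat\psi_z(\xi)^\sharp\ge1.5\eps$ at $z_0$. Let $\eta$ be so small that the factor
$(z(1-z))^{-N}$ contributes at most $\eps n/2$ in absolute value to
$\tilde g^\sharp(z_0)$. Define
\[
 f(\bx)=I\Big(\prod_i\psi_z(x_i)\Big),\qquad\text{so that}\qquad
 \hat f(\bxi)=I\Big(\prod_i\hat\psi_z(\xi_i)\Big).
\]
In the first integral $\tilde g^\sharp(z_0)\le-\eps n$ whenever
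$w(\bx)\ge nr\delta$. In the second, $\tilde g^\sharp(z_0)\ge\eps n$ for all
$\bxi$. By Lemma~\ref{lem:saddle}, $f$ is a certificate for large $n$. The lemma
also gives, for any $z_1\in(0,1)$,
\[
 f(0)\le\frac{(q^{3\eps}\phi_{z_1}(0))^n}{(z_1(1-z_1))^N},\qquad
 \hat f(0)\ge\frac1n\Big(\min_{0\le z\le1}\hat\phi_z(0)\Big)^n .
\]
Let $n\to\infty$, and then let $\eta$, $z_1$ and $\eps$ tend to zero in this order.
\end{proof}

\subsection{The construction}

For $\alpha>0$ put
\[
 c_j=\frac{q^{-\alpha j}}{q^j+1},\qquad c=\sum_{j\ge1}c_j(1-q^{-j}),\qquad
 \beta=\frac1{q^{1+\alpha}-1},
\]
\[
 \kappa(z)=q^{cz}\exp\Big(-\sum_{j\ge1}\frac{c_j}j\big(q^{-jz}+q^{-j(1-z)}\big)\Big).
\]
The series converges for $-1-\alpha<\re z<2+\alpha$. From the definitions and the
identity $(1-q^{-j})/(q^j+1)+q^{-j}=2/(q^j+1)$ we get
\begin{equation}\label{eq:kappa}
 \kappa^\sharp(1)=0,\qquad\kappa(1)=q^c\kappa(0),\qquad
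 c+\beta=2\sum_{j\ge1}c_j=\theta_q-O(\alpha).
\end{equation}
The function $\kappa$ is not itself a ridge function, but the following holds.

\begin{lemma}\label{lem:kappa}
Both $\kappa(z)/(1-q^{-\alpha-z})$ and $\kappa(z)/(1-q^{-\alpha-(1-z)})$ are ridge
functions.
\end{lemma}

\begin{proof}
Let $z=x+iy$ with $0\le x\le1$. Since $q^{-\alpha j}-c_j=c_jq^j$,
\[
 \ln\Big|\frac{\kappa(z)}{1-q^{-\alpha-z}}\Big|
 =cx\ln q+\sum_{j\ge1}\frac{c_j}j\big(q^{j(1-x)}-q^{-j(1-x)}\big)\cos(jy\ln q).
\]
The coefficients of the cosines are nonnegative, so the maximum is at $y=0$. The
second function is obtained from the first by the substitution $z\mapsto1-z$, up to
an exponential factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(b)}]
The lower bound is part (a). For bounded $L$ the upper bound follows from
$\RLP(\delta)\le1-\delta$, which Theorem~\ref{thm:channel} gives for a mixture of
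the perfect and trivial channels. So let $L$ be large, and take
\[
 \alpha=\frac{3\log_qL}L,\qquad\mu=r\delta+\beta-L^{-2}.
\]
Let $(a_i)_{i\in\Z}$ be the distribution of a sum of two independent integer random
variables. The first takes values in $\{\lfloor\mu\rfloor,\lfloor\mu\rfloor+1\}$
and has mean $\mu$. The second equals $k$ with probability proportional to
$q^{-\alpha|k|}$. Every $i\notin[0,r]$ has $|i-\mu|\ge L$, and
$q^{-\alpha L}=L^{-3}$. Therefore
\begin{equation}\label{eq:a}
 \sum_iia_i=\mu,\qquad a_{i\pm1}\ge q^{-\alpha}a_i,\qquad
 \sum_{i\notin[0,r]}|i-\mu|a_i=O(L^{-2}).
\end{equation}
Put $b_i=1_{G_i}$ for $0\le i\le r$, $b_i=1_G$ for $i>r$, and $b_i=q^i1_{G_0}$ for
$i<0$. Define
\[
 \phi_z=\kappa(z)\sum_{i\in\Z}a_iq^{(\mu-i)z}b_i+T(z)1_{G_0},
\]
where
\[
 T(z)=\kappa(1)E\,q^{\mu+(\mu-\beta-1)(z-1)},\qquad
 E=\sum_{i<0}(\beta-i)a_i=O(L^{-2}).
\]
The term $T$ serves only to enforce \eqref{eq:slopes} at $x=0$. We check the
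hypotheses of Theorem~\ref{thm:ridge} with $D=\mu-\beta<r\delta$.

I. \emph{The ridge property.} Let
\[
 P_l(z)=\kappa(z)\sum_{i\ge l}a_iq^{(\mu-i)z},\qquad
 Q_l(z)=\kappa(z)\sum_{i\le l}a_iq^iq^{(\mu-i)z}.
\]
These series converge for $-\alpha<\re z<1+\alpha$. For $x\ne0$ and $\xi\ne0$,
\begin{alignat*}{2}
 \phi_z(x)&=P_{w(x)},&\qquad\phi_z(0)&=P_0+Q_{-1}+T,\\
 \hat\phi_z(\xi)&=Q_{\nu(\xi)}+T,&\hat\phi_z(0)&=Q_r+q^rP_{r+1}+T.
\end{alignat*}
We can write
\begin{align}
 P_l&=\frac{\kappa(z)}{1-q^{-\alpha-z}}
 \Big(a_lq^{(\mu-l)z}+\sum_{i>l}(a_i-q^{-\alpha}a_{i-1})q^{(\mu-i)z}\Big),
 \label{eq:Pl}\\
 Q_l&=\frac{\kappa(z)}{1-q^{-\alpha-(1-z)}}
 \Big(a_lq^lq^{(\mu-l)z}+\sum_{i<l}(a_i-q^{-\alpha}a_{i+1})q^iq^{(\mu-i)z}\Big).
 \notag
\end{align}
All coefficients here are nonnegative by \eqref{eq:a}. So $P_l$ and $Q_l$ are ridge
functions by Lemma~\ref{lem:kappa}, and hence so are all values of $\phi_z$ and
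$\hat\phi_z$.

II. \emph{The slopes at $z=1$.} By \eqref{eq:kappa}, the logarithmic derivative
$g^\sharp(1)$ of the first factor in \eqref{eq:Pl} is $-\beta$. That of the second
factor is at most $\mu-l$. Thus $P_l^\sharp(1)\le D-l$, which proves
\eqref{eq:slopes} for $x\ne0$.

For $x=0$, note that $g(1)(g^\sharp(1)-D)$ is linear in $g$. It is at most $0$ for
$g=P_0$. It equals $\kappa(1)q^\mu E$ for $g=Q_{-1}$, and $-\kappa(1)q^\mu E$ for
$g=T$. So it is at most $0$ for $g=\phi_z(0)$, as required.

On the Fourier side, $T^\sharp=\mu-\beta-1\ge0$. The function $\hat\phi_z(\xi)-T$
has the form $\kappa(z)\sum_im_ia_iq^iq^{(\mu-i)z}$, where $m_i\ge0$ is
nonincreasing in $i$. Indeed, $m_i$ is the indicator of $i\le\nu(\xi)$ if
$\xi\ne0$, and $m_i=\min(1,q^{r-i})$ if $\xi=0$. Its logarithmic derivative at $1$
is $\mu-\sum_iim_ia_i/\sum_im_ia_i$. This is nonnegative, because a nonincreasing
weight cannot raise a mean. So \eqref{eq:slopes} holds.

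III. \emph{The value.} We have $T(0)=\kappa(0)q^{c+\beta+1}E$, and hence
\[
 \phi_0(0)\le\kappa(0)\big(1+O(L^{-2})\big).
\]
By \eqref{eq:a}, $Q_r(1)=\kappa(1)q^\mu(1-O(L^{-2}))$ and
$0\le Q_r^\sharp(1)=O(L^{-2})$. Since $\ln Q_r$ is convex, for all $z\in[0,1]$
\[
 \hat\phi_z(0)\ge Q_r(z)\ge\kappa(1)q^\mu\big(1-O(L^{-2})\big).
\]
Theorem~\ref{thm:ridge} and \eqref{eq:kappa} now give
\[
 r\RLP(\delta)\le r-\mu-c+O(L^{-2})
 =r(1-\delta)-\theta_q+O\Big(\frac{\log L}L\Big).\qedhere
\]
\end{proof}

\section{The Case of Large $q$}\label{sec:alphabet}

When the alphabet is large, two levels already suffice.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(c)}]
The lower bound is again part (a), and we may assume that $q$ is large. Since
$\theta_q=2/q+O(q^{-2})$, it is enough to prove that
$r\RLP(\delta)\le r(1-\delta)-2/q+O(1/(q\log q))$.

On $\Z_q^2$, let $p$ give the masses $1/q$, $1-2/q$ and $1/q$ to the classes of
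characters with $\nu=2$, $1$ and $0$, uniformly within each class. Then
$H(p)=1+2/q+O(1/(q\log q))$. By \eqref{eq:pure}, the error of the pure-state
channel is zero with probability
\[
 q^{-2}\Big(q^{-1/2}+\sqrt{(q-1)(1-2/q)}+\sqrt{q-1}\Big)^2=\frac4q+O(q^{-2}).
\]
It has weight $2$ with probability
$q^{-1}(\sqrt{1-1/q}-\sqrt{1-2/q})^2=O(q^{-3})$. So its mean weight is
$\Delta_0=1-4/q+O(q^{-2})$.

For $1\le j\le r-1$, send the symbols $j$ and $j+1$ of a block through this
channel. Send the earlier symbols through the trivial channel and the later ones
through the perfect channel. The resulting channel has $\chi_j=r-j-1+H(p)$ and
$\Delta\le\Delta_j:=j-1+\Delta_0$, and
\[
 \chi_j+\Delta_j=r-\frac2q+O\Big(\frac1{q\log q}\Big).
\]
Mixing these channels and applying Theorem~\ref{thm:channel} proves the claim for
$\Delta_1\le r\delta\le\Delta_{r-1}$. Here $\Delta_1<1$. In the remaining range
$\Delta_{r-1}<r\delta\le r-1$, mix the last channel with the trivial one, which has
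$\chi=0$ and $\Delta\le r$. A weight of $O(1/q)$ suffices, and it costs
$O(q^{-2})$.
\end{proof}

\emph{Remark.} The natural complete statement would be a formula for
$\RLP(\delta)$ at each fixed $q$ and $r$. We have proved only the upper bound of
Theorem~\ref{thm:channel}, the lower bound \eqref{eq:theta}, and the sharpness of
the latter in the two limits above. For $q=2$ and $r=1$ the best channel bound
equals $\RLP$ \cite{sal2}; we do not know whether this is so for $r\ge2$. Our
optimality statements concern the linear program and not the codes themselves. For
example, when $q$ is the square of a prime power, the construction of \cite{nx}
applied to asymptotically optimal curves gives
$\liminf t_q(s)/s\le1/(\sqrt q-1)$. Any improvement of Corollary~\ref{cor:nets}
toward this value must use constraints beyond Delsarte's.

\end{document}
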